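\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\om\omega
\newcommand\iy\infty
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\fami[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\title{The Askey scheme in two charts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koornwinder showed that rescaled Racah and Wilson polynomials extend
continuously to four-manifolds with corners whose boundaries carry the rest
of the Askey scheme. His proof uses five charts and computer algebra.
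We give a proof by hand with one Racah chart and one Wilson chart, in which
the recurrence coefficients are never multiplied out. This also answers his
question whether three Racah charts are necessary.
\end{abstract}

\section{Introduction}
The Askey scheme, which goes back to the Appendix of Askey \& Wilson
\cite{AW}, arranges thirteen families of hypergeometric orthogonal
polynomials according to the limit relations between them. Traditionally
each limit comes with its own substitution and its own rescaling.
Koornwinder \cite{K09}, continuing \cite{K93}, proved that the limits can
be treated simultaneously. After a dilation and a translation of the
argument, Racah and Wilson polynomials become continuous functions of four
nonnegative coordinates, and the lower families appear where coordinates
vanish.

The proof in \cite{K09} takes three Racah charts, with their transition maps,
and two Wilson charts. In each chart the recurrence coefficients are worked
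out by computer algebra. Continuity and the boundary families are then read
off from the resulting formulas, some of which fill most of a page.

Later Koornwinder \cite[\S3.2]{K23} derived a much simpler four-parameter
description from the construction of Verde-Star \cite{V21}. It does not
recover the theorem of \cite{K09}: the Hermite polynomials are left out,
positivity is disregarded, and families such as Meixner, Krawtchouk and
Meixner-Pollaczek are not separated. Other uniform treatments are the
classification by recurrence coefficients in \cite{V26} and the approach by
contractions of quadratic algebras in \cite{KMP}.

The present paper gives a short proof of the full result. Two ingredients are
taken over from \cite{K93}, \cite{K09}: continuity is tested on the
three-term recurrence relation, and the measure is rescaled to have mean zero
and variance of order one. We also use the familiar expression of the
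recurrence coefficients by birth and death rates, see \cite{KM}, \cite{KS},
\cite[\S3]{V26}. The simplification comes from keeping these rates apart. When
each of their linear factors is normalized, a single constant $H$ is left
over. One estimate involving $H$ gives continuity, the expression for $H$
tells us which coordinates to choose, and on the boundary some factors just
drop out. Apart from Favard's theorem, the proof needs only the standard
recurrence relations of the thirteen families.

Section 2 contains the continuity lemma, and section 3 applies it to Jacobi
polynomials. Section 4 lists the rates for the Askey scheme. The theorem is
stated in section 5 and proved in sections 6 and 7. Section 8, which is not
needed for the proof, recovers the five charts of \cite{K09} from our two.
Some comments follow in section 9.

\section{The general principle}
By a \emph{system} we mean a sequence of monic polynomials given by
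\begin{equation}
x\,p_n(x)=p_{n+1}(x)+B_n\,p_n(x)+C_n\,p_{n-1}(x),\qquad p_0=1,\quad p_{-1}=0.
\label{rec}
\end{equation}
If the $B_n$ and $C_n$ are continuous in some parameters, then so are the
coefficients of each $p_n$. By Favard's theorem
\cite[Ch.~I, Theorem 4.4]{Ch}, the $p_n$ are orthogonal for a positive measure
if all $B_n$ are real and $C_n>0$ for $n\ge1$. If $C_n>0$ is only known for
$1\le n\le N$, the conclusion holds for the polynomials of degree $\le N$.

The \emph{rescaled} system $\rho^n\,p_n(\rho^{-1}x-\si)$, where $\rho\ne0$, has
coefficients $\rho\,(B_n+\si)$ and $\rho^2C_n$. We say that a system has
\emph{rates} $(\la_n,\mu_n)$ if $\mu_0=0$ and
\[
B_n=\la_n+\mu_n+{\rm const.},\qquad C_n=\la_{n-1}\,\mu_n .
\]
Complex rates are allowed. Evidently, \emph{two systems whose rates agree up to
a common nonzero factor $\rho$, independent of $n$, are rescalings of each
other}. If both have real $B_0$ and positive $C_1$, as in all our
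identifications below, then $\rho$ and $\si$ are real.

We write $F=O(G)$ if $|F|\le K\,G$ on each bounded part of the domain,
where $K$ may depend on that part and on $n$. The monic Hermite polynomials
$h_n$ have $B_n=0$, $C_n=n/2$.

\begin{lemma}\label{lem}
Let $T\subset\RR^d$. Let $H\colon T\to[0,\iy)$ and $U_n,V_n\colon T\to\CC$
{\rm($n\ge0$)} be continuous, with $V_0=0$. Assume for $n\ge1$ that
\[
U_n-U_0=O(H),\qquad\mbox{and}\qquad U_{n-1}V_n=n\quad\mbox{where $H=0$}.
\]
Define a system by
\begin{equation}
B_n:=H^{-1/2}\,(U_n-U_0)+H^{1/2}\,V_n,\qquad C_n:=U_{n-1}V_n,
\label{BC}
\end{equation}
with $B_n:=0$ where $H=0$. This system is continuous on $T$.
Where $H>0$ it has rates proportional to $(U_n,HV_n)$.
Where $H=0$ it equals $2^{n/2}\,h_n(2^{-1/2}x)$.
\end{lemma}
\begin{proof}
Only the continuity of $B_n$ at the zeros of $H$ is in question, and it follows
from $B_n=O(H^{1/2})$. For $H>0$ the rates are $H^{-1/2}(U_n,HV_n)$.
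For $H=0$ we have $B_n=0$, $C_n=n$.
\end{proof}

The case $U_n=1$, $V_n=n$ is the classical limit from Charlier to Hermite
polynomials.

\section{The Jacobi quadrant}\label{sJ}
For $\al,\be>-1$ put $s:=\al+\be+2$ and
\begin{equation}
j_n:=\frac{(n+s-1)(n+\al+1)}{(2n+s-1)(2n+s)}\,,\qquad
k_n:=\frac{n\,(n+\be)}{(2n+s-2)(2n+s-1)}\,,
\label{jk}
\end{equation}
where it is understood that $j_0=(\al+1)/s$ and $k_0=0$.
With $m:=2n+\al+\be$, the monic Jacobi polynomials have
$B_n=(\be^2-\al^2)/(m(m+2))$ and $C_n=4j_{n-1}k_n$, see \cite[\S1.8]{KS}.
Partial fractions in $m$ give
\[
4(j_n+k_n)=\frac{(m+2+\al)^2-\be^2}{(m+1)(m+2)}
+\frac{(m-\al)^2-\be^2}{m(m+1)}=2-2B_n,
\]
since the residues at $m=-1$ cancel. So the Jacobi rates are $-2\,(j_n,k_n)$.

Now pass to the reciprocals
\begin{equation}
\xi:=\frac1{\al+1}\,,\qquad \ep:=\frac1s\,,\qquad
\eta:=\frac1{\be+1}=\ep\,\Big(1+\frac{\ep}{\xi-\ep}\Big).
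\label{recip}
\end{equation}
The region $\al,\be>-1$ becomes $\xi>\ep>0$, and
\begin{equation}
(j_n,k_n)=\frac\ep\xi\,\big(u_n,\,(\xi-\ep)\,v_n\big),
\label{jkuv}
\end{equation}
where $u_0:=1$, $v_0:=0$ and, for $n\ge1$,
\begin{equation}
u_n:=\frac{(1+(n-1)\ep)\,(1+n\xi)}{(1+(2n-1)\ep)\,(1+2n\ep)}\,,\qquad
v_n:=\frac{n\,(1+(n-1)\eta)}{(1+(2n-2)\ep)\,(1+(2n-1)\ep)}\,.
\label{uv}
\end{equation}
The functions \eqref{uv} are continuous and positive for all
$\xi,\ep,\eta\ge0$. Moreover,
\begin{equation}
u_n=1+O(\xi+\ep),\qquad\mbox{and}\qquad
(u_n,v_n)=(1+n\xi,\,n)\quad\mbox{if $\ep=\eta=0$}.
\label{uvprop}
\end{equation}

Take coordinates $t_1,t_2\ge0$ with
\begin{equation}
\ep=t_1t_2,\qquad \xi-\ep=t_1,\qquad \eta=t_1t_2\,(1+t_2).
\label{Jchart}
\end{equation}
By \eqref{uvprop}, Lemma \ref{lem} applies with $U_n=u_n$, $V_n=v_n$, $H=t_1$.
For $t_1,t_2>0$ it gives rescaled Jacobi polynomials. For $t_2=0<t_1$ the rates
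are proportional to $(n+t_1^{-1},n)$, which are the Laguerre rates with
$\al+1=t_1^{-1}$. For $t_1=0$ we get Hermite polynomials.
Both of our four-dimensional charts will reduce to this quadrant for $t_3=0$.

\section{Rates in the Askey scheme}
Table \ref{tab1} lists the twelve families above Hermite, together with the
twenty arrows of the scheme as drawn in \cite[Figure 1]{K09}.
The rates restate the normalized recurrence relations in the indicated sections
of Koekoek \& Swarttouw \cite{KS}, whose parameters we use.
A common factor of $\la_n$ and $\mu_n$ has been omitted in four rows:
$(1-c)^{-1}$ for Meixner, $-2$ for Jacobi, $-i$ for continuous Hahn, and
$-(2\sin\phi)^{-1}$ for Meixner-Pollaczek. For the last of these, recall that
$B_n=-(n+\la)\cot\phi$ and $C_n=n(n+2\la-1)/(4\sin^2\phi)$.

For the Racah polynomials we take $\ga=-N-1$ and write
\[
M:=\de-\al-1 .
\]
The factors $j_n,k_n$ are given by \eqref{jk}, with
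$(\al+1,\be+1)=(a+b,\,c+d)$ for Wilson and
$(\al+1,\be+1)=(a+c,\,b+d)$ for continuous Hahn.
As in \cite{K09}, $N$ is allowed to be real, the polynomials being defined by
their recurrence relation.

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{lllll}
family&\cite{KS}&$\la_n$&$\mu_n$&arrows to\\ \hline
Racah&1.2&$j_n(N-n)(n+s+M)$&$k_n(M-n+1)(n-1+s+N)$&Ha, dH\\
Hahn (Ha)&1.5&$j_n(N-n)$&$k_n(n-1+s+N)$&J, Me, K\\
dual Hahn (dH)&1.6&$(n+\ga+1)(N-n)$&$n(\de+N-n+1)$&Me, K\\
Meixner (Me)&1.9&$c(n+\be)$&$n$&L, Ch\\
Krawtchouk (K)&1.10&$p(N-n)$&$(1-p)n$&Ch\\
Charlier (Ch)&1.12&$a$&$n$&Hermite\\ \hline
Jacobi (J)&1.8&$j_n$&$k_n$&L, Hermite\\
Laguerre (L)&1.11&$n+\al+1$&$n$&Hermite\\ \hline
Wilson&1.1&$j_n(n+a+c)(n+a+d)$&$k_n(n-1+b+c)(n-1+b+d)$&cH, cdH\\
cont.\ Hahn (cH)&1.4&$j_n(n+a+d)$&$-k_n(n-1+b+c)$&MP, J\\
cont.\ dual Hahn (cdH)&1.3&$(n+a+b)(n+a+c)$&$n(n-1+b+c)$&MP\\
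Meixner-Poll.\ (MP)&1.7&$e^{i\phi}(n+2\la)$&$e^{-i\phi}n$&L
\end{tabular}
\caption{Rates and arrows}
\label{tab1}
\end{table}

\section{Uniform limits on two manifolds with corners}
A four-dimensional \emph{manifold with corners} (Cerf \cite{Ce}, Douady
\cite{Do}) is a Hausdorff space with charts onto relatively open subsets of
$[0,\iy)^4$. Our two manifolds are themselves such subsets, so that no
transition maps are needed:
\[
X_R:=\{t\in[0,\iy)^4\mid t_2t_3<1,\;\;t_4(1-t_2t_3)<1\},\qquad
X_W:=[0,\iy)^4 .
\]
We label a \emph{face} by the indices of the coordinates which vanish on it.
Thus face 24 is given by $t_2=t_4=0$, $t_1,t_3>0$, and face $\emptyset$ is the
interior. The interiors will correspond to the parameter regions
\begin{align}
\mbox{Racah:}&\quad \al,\be>-1,\quad N>1,\quad \de>\al+N;
\label{Rreg}\\
\mbox{Wilson:}&\quad b=\bar a,\quad \re a>0,\quad \im a>0,\quad c+d>0,\quad
cd\in\RR.
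\label{Wreg}
\end{align}
In \eqref{Wreg} the pair $c,d$ is unordered. Region \eqref{Rreg} contains the
Racah region of \cite[\S6]{K09}, where $\al,\be>0$. Region \eqref{Wreg}
comprises both Wilson cases charted there: $c,d$ non-real and conjugate, and
$c,d$ real.

\begin{theorem}\label{main}
There are two systems $p_n^R(x;t)$ and $p_n^W(x;t)$ of real monic polynomials,
continuous in $t\in[0,\iy)^4$, with the following properties.
\begin{enumerate}
\item[\rm(a)]
The substitution \eqref{Rchart}, in which $N^{-1}=t_2t_3$, maps the interior of
$X_R$ homeomorphically onto \eqref{Rreg}. The substitution \eqref{Wchart} does
the same for $X_W$ and \eqref{Wreg}. On these interiors $p_n^R$ and $p_n^W$ are
real rescalings of the corresponding monic Racah and Wilson polynomials.
\item[\rm(b)]
On $X_R$ we have $C_n>0$ for $1\le n\le N$, where $N=\iy$ if $t_2t_3=0$.
On $X_W$ we have $C_n>0$ for all $n\ge1$. So each point carries orthogonal
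polynomials for a positive measure.
\item[\rm(c)]
On every boundary face the system is a real rescaling of a lower family in the
Askey scheme, as given in Table {\rm\ref{tab2}}.
\item[\rm(d)]
Every arrow of the scheme is obtained by letting one further coordinate tend to
zero.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll|ll}
\multicolumn2{c|}{faces of $X_R$}&\multicolumn2c{faces of $X_W$}\\ \hline
Hahn&4&continuous Hahn&4\\
dual Hahn&1&continuous dual Hahn&2\\
Meixner&2, 12, 24&Meixner-Pollaczek&24\\
Krawtchouk&14&&\\
Charlier&124&&\\
Jacobi&3, 34&Jacobi&3, 34\\
Laguerre&23, 234&Laguerre&23, 234\\
Hermite&13, 123, 134, 1234&Hermite&all faces with $t_1=0$
\end{tabular}
\caption{The families on the boundary}
\label{tab2}
\end{table}

Parts (a)--(c) are proved in the next two sections. Part (d) then follows from
Table \ref{tab2} by continuity. Indeed, the fourteen arrows below Racah occur in
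$X_R$ along
\begin{gather*}
\emptyset\to4\to34\to234\to1234,\qquad 34\to134,\qquad 4\to24\to234,\\
4\to14\to124\to1234,\qquad \emptyset\to1\to12\to124,\qquad 1\to14,
\end{gather*}
and the other six occur in $X_W$ along $\emptyset\to4\to34$, $\;4\to24\to234$
and $\emptyset\to2\to24$.

\section{The Racah manifold}\label{sR}
\subsection{The chart}
Divide the Racah rates by $\la_0=\ep N(s+M)/\xi$. By \eqref{jkuv} the result is
$(U_n,HV_n)$ with
\begin{gather}
U_n=u_n\,\Big(1-\frac nN\Big)\Big(1+\frac n{s+M}\Big),\qquad
V_n=v_n\,\Big(1-\frac{n-1}M\Big)\Big(1+\frac{n-1}{s+N}\Big),
\label{RUV}\\
H=(\xi-\ep)\,\frac{\ep+N^{-1}}{\ep+M^{-1}}\,.
\label{RH}
\end{gather}
The Hahn limit is $M^{-1}\to0$ and the dual Hahn limit is $\ep\to0$. In order to
have both in one chart, we let $\xi-\ep$ cancel the denominator in \eqref{RH}.
So put
\begin{equation}
\ep=t_1t_2,\qquad N^{-1}=t_2t_3,\qquad M^{-1}=t_2t_3t_4,\qquad
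\xi-\ep=t_1+t_3t_4 .
\label{Rchart}
\end{equation}
Then
\[
H=t_1+t_3 .
\]
The substitution \eqref{Rchart} is a homeomorphism from $(0,\iy)^4$ onto
$\{\xi>\ep>0,\;N>0,\;M>0\}$, with inverse
\begin{equation}
t_2=\frac{\ep+M^{-1}}{\xi-\ep}\,,\qquad t_1=\frac\ep{t_2}\,,\qquad
t_3=\frac1{Nt_2}\,,\qquad t_4=\frac NM\,.
\label{Rinv}
\end{equation}
The inequalities defining $X_R$ become $N>1$ and $M>N-1$, which gives
\eqref{Rreg}.

Besides the four polynomials $\xi,\ep,N^{-1},M^{-1}$ in $t$, formula
\eqref{RUV} involves only
\begin{equation}
\eta=t_1t_2\Big(1+\frac{t_2\,t_1}{t_1+t_3t_4}\Big),\qquad
\frac1{s+N}=t_1t_2\,\frac{t_3}{t_1+t_3}\,,\qquad
\frac1{s+M}=t_1t_2\,\frac{t_3t_4}{t_1+t_3t_4}\,.
\label{three}
\end{equation}
The right-hand sides are continuous for $t_1>0$, and they lie between $0$ and
$t_1t_2(1+t_2)$. Hence they extend continuously to $[0,\iy)^4$, with value $0$
where $t_1t_2=0$. We keep the same notation for the extensions.
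All seven quantities are $O(t_1+t_3)$. By \eqref{uvprop} it follows that
$U_n=1+O(H)$, and that $V_n=n$ where $H=0$. Since $U_0=1$, Lemma \ref{lem}
applies and defines a real system $p_n^R$, continuous on $[0,\iy)^4$.
In the interior this is the Racah system rescaled with
$\rho=H^{-1/2}\la_0^{-1}$, $\si=-\la_0$. This proves (a).

In $C_n=U_{n-1}V_n$ all factors are positive, except possibly
$1-(n-1)t_2t_3$ and $1-(n-1)t_2t_3t_4$. These equal $1$ if $t_2t_3=0$.
Otherwise $n\le N$ gives $(n-1)t_2t_3\le1-t_2t_3$, and both are positive on
$X_R$. This proves (b).

\subsection{The boundary}
First let $t_3=0$. Then $U_n=u_n$, $V_n=v_n$, $H=t_1$, and \eqref{Jchart} holds.
By \S\ref{sJ} we get {\bf Jacobi} for $t_1,t_2>0$, {\bf Laguerre} for
$t_2=0<t_1$, and {\bf Hermite} for $t_1=0$.

From now on let $t_3>0$. If $t_1t_2>0$, then only one boundary face is possible.
\fami{Hahn} ($t_4=0$). Here $M^{-1}=(s+M)^{-1}=0$ and $H=(\xi-\ep)(s+N)/N$.
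By \eqref{jkuv}, multiplication of $(U_n,HV_n)$ by $\ep N/\xi$ gives the Hahn
rates, with $\al,\be$ as in \eqref{recip}.

\smallskip
If $t_1t_2=0$, then $\ep$ and the quantities \eqref{three} vanish, so
\begin{equation}
(U_n,HV_n)=\Big((1+n\xi)\big(1-nN^{-1}\big),\;
H\,n\,\big(1-(n-1)M^{-1}\big)\Big),\qquad \xi=t_1+t_3t_4 .
\label{low}
\end{equation}
There are four cases, according as $t_2$ and $\xi$ vanish or not.
\fami{Dual Hahn} ($t_2>0$, $\xi>0$; face 1). Multiply \eqref{low} by $N/\xi$ and
use $HN/\xi=N/t_4=M$. We get $\ga=\xi^{-1}-1>-1$ and $\de=M-N>-1$.
\fami{Krawtchouk} ($t_2>0$, $\xi=0$; face 14). Now \eqref{low} equals
$t_3\,\big(t_2(N-n),\,n\big)$, so $p=t_2/(1+t_2)$.
\fami{Meixner} ($t_2=0$, $\xi>0$; faces 2, 12, 24). Now \eqref{low} equals
$(1+n\xi,\,Hn)$, so $\be=\xi^{-1}$ and $c=\xi/H$. We have $0<c<1$, because
$t_4<1$ on this part of $X_R$.
\fami{Charlier} ($t_2=0$, $\xi=0$; face 124). Now \eqref{low} equals
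$(1,\,t_3n)$, so $a=t_3^{-1}$.

\smallskip\noindent
This proves (c) for $X_R$.

\section{The Wilson manifold}\label{sW}
\subsection{The chart}
Assume \eqref{Wreg}. We have $\xi^{-1}=a+b$, $\eta^{-1}=c+d$ and $s=a+b+c+d$,
and we define $t_1,t_2$ by \eqref{Jchart}. Put
\[
y:=\im a,\qquad Q:=(a+c)(a+d)=a^2+(c+d)\,a+cd=|Q|\,e^{i\phi}.
\]
Then $\im Q=ys$ and $2a+c+d=s+2iy$. Hence
\[
(n+a+c)(n+a+d)=Q+n(n+s)+2iyn=|Q|\,f_n,
\]
where
\begin{equation}
f_n:=e^{i\phi}+n\,t_1\big(\om\,(1+n\,t_1t_2)+2i\,t_2\sin\phi\big),\qquad
\om:=\frac s{t_1|Q|}\,.
\label{f}
\end{equation}
The product $(n+b+c)(n+b+d)$ is the complex conjugate. So, after division by
$|\la_0|=\ep|Q|/\xi$, the Wilson rates are $(U_n,HV_n)$ with
\begin{equation}
U_n=u_n\,f_n,\qquad V_n=v_n\,\overline{f_{n-1}},\qquad H=t_1 .
\label{WUV}
\end{equation}
If $a$ and $c+d$ are fixed and $cd$ runs through $\RR$, then $Q$ runs through a
horizontal line in the upper half plane, so $\phi$ runs once through $(0,\pi)$.
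Therefore
\begin{equation}
a+b=\frac1{t_1(1+t_2)}\,,\qquad c+d=\frac1{t_1t_2(1+t_2)}\,,\qquad
\phi=2\arctan t_3,\qquad y=\frac1{t_1t_4}
\label{Wchart}
\end{equation}
is a homeomorphism from $(0,\iy)^4$ onto \eqref{Wreg}. In these coordinates
$\om=t_4\sin\phi$.

Now \eqref{f} and \eqref{WUV} are continuous on $[0,\iy)^4$.
We have $U_n=e^{i\phi}+O(t_1)$ and $U_0=e^{i\phi}$, while $V_n=n\,e^{-i\phi}$
for $t_1=0$. So Lemma \ref{lem} defines a continuous system $p_n^W$.
In the interior it is the Wilson system rescaled with
$\rho=H^{-1/2}|\la_0|^{-1}$, $\si=a^2-\la_0$. Here $\si$ is real, since
$\im\la_0=(a+b)y=\im a^2$.

It remains to check reality and positivity. Both follow from
$\im f_n=(1+2n\ep)\sin\phi$. For $n\ge1$ this gives
\[
\im(U_n+HV_n)
=\frac{(1+(n-1)\ep)(1+n\xi)-t_1n\,(1+(n-1)\eta)}{1+(2n-1)\ep}\,\sin\phi
=\sin\phi=\im U_0,
\]
where we used $t_1=\xi-\ep$ and $t_1\eta=\ep\xi$. Thus $B_n$ is real.
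Also $f_n\ne0$ for $n\ge0$, because $\im f_n>0$ if $t_3>0$ and $f_n=1$ if
$t_3=0$. Thus $C_n=u_{n-1}v_n\,|f_{n-1}|^2>0$. This proves (a) and (b).

\subsection{The boundary}
For $t_1=0$ we have {\bf Hermite} by Lemma \ref{lem}. For $t_3=0<t_1$ we have
$f_n=1$, so \S\ref{sJ} gives {\bf Jacobi} if $t_2>0$ and {\bf Laguerre} if
$t_2=0$. Three faces with $t_1,t_3>0$ are left. On each of them we insert $f_n$
in \eqref{WUV} and compare with Table \ref{tab1}, using \eqref{jkuv} if $t_2>0$
and $(u_n,Hv_n)=t_1\,(n+t_1^{-1},\,n)$ if $t_2=0$.
\fami{Continuous Hahn} (face 4):
\[
f_n=2i\ep\sin\phi\,\Big(n+\frac s2\,(1-i\cot\phi)\Big),\qquad
a=\bar c=\frac1{2\xi}-\frac{is}2\cot\phi,\qquad b=d=\frac1{2\eta}\,.
\]
\fami{Continuous dual Hahn} (face 2), with $y=(t_1t_4)^{-1}$:
\[
f_n=\frac{\sin\phi}y\,(n+y\cot\phi+iy),\qquad
a=\bar b=\frac1{2t_1}+iy,\qquad c=y\cot\phi-\frac1{2t_1}\,.
\]
\fami{Meixner-Pollaczek} (face 24): $f_n=e^{i\phi}$, and the parameters are
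$\la=(2t_1)^{-1}$ and $\phi$.

\smallskip\noindent
This proves (c) for $X_W$ and completes the proof of Theorem \ref{main}.\qed

\section{Comparison with Koornwinder's charts}
The five substitutions of \cite{K09} factor continuously through our formulas.
This gives their continuity and their boundary families too, with our
dilation and translation in place of the ones used there.

Write $z_1,\ldots,z_4$ for the coordinates of any of these charts, and $D$ for
the set of $z\in[0,\iy)^4$ satisfying its side conditions. Let $F\asymp G$ mean
that $F/G$ extends from the interior to a positive continuous function on $D$.
For vectors this is meant componentwise. In all five cases $\eta/\xi$ extends
continuously to $D$, so
\[
\ep=\frac\eta{1+\eta/\xi}\asymp\eta,\qquad
\xi-\ep=\frac\xi{1+\eta/\xi}\asymp\xi .
\]

\subsection{The three Racah charts}
The first five rows below give the substitutions, with $\de$ replaced by $M$.
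Each chart also has the side condition $N^{-1}<1$.
The last row follows from \eqref{Rinv}.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|ccc}
&\mbox{\cite[\S7.1]{K09}}&\mbox{\cite[\S7.2]{K09}}&\mbox{\cite[\S7.3]{K09}}\\
\hline
\al&1/z_1&(1+z_1)/(z_1z_2)&(1+z_1)/z_2\\
\be&1/(z_1z_2)&(1+z_1)/(z_1z_2^2z_3z_4)&1/(z_1z_2^2z_3^2z_4)\\
N&1/(z_2z_4)&1/(z_2^2z_4)&1/(z_2^2z_3z_4)\\
M&1/(z_1z_2z_3z_4)-1&N(1+z_1)/z_1&N\big(1+z_4(1-z_1z_2z_3)\big)\\
\mbox{condition}&z_1z_3<1&&z_2z_3(z_1-z_2)<1\\ \hline
t\asymp&(z_1,z_2,z_4,z_1z_3)&(z_1z_2z_3,z_2z_4,z_2,z_1)&
(z_1z_2z_3,z_2z_3z_4,z_2,1)
\end{array}
\]
So $z\mapsto t$ extends continuously to $D$, and $p_n^R(x;t(z))$ is continuous
on $D$. The side conditions put $t(z)$ in $X_R$, where Table \ref{tab2} gives the
boundary families. The only exception is $z_4=0$ in the third chart. There
$t_2=0$ and $t_4=1$, so $\xi=H$. We get Laguerre polynomials by \eqref{low} if
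$z_2>0$, and Hermite polynomials if $z_2=0$.

\subsection{The two Wilson charts}
Formulas \eqref{f} and \eqref{WUV} hold for any real $y$, provided $Q\ne0$.
Furthermore, the continuity argument in \S\ref{sW} is unchanged if
$t_1,t_2,\om\ge0$ and $e^{i\phi}$ are regarded as independent variables.
So it suffices that these four quantities extend continuously to
$D=[0,\iy)^4$. Note that $t_2=\eta/\xi$ and $\om=(t_1^2t_2|Q|)^{-1}$.

In \cite[\S8.1]{K09} take the parameters called $c,a,d,b$ as our $a,b,c,d$.
Then $\xi=z_1/2$, $\eta=z_1z_2/2$ and
\[
a+c=\frac{1+z_2}{z_1z_2}+\frac i{z_1^{3/2}z_2^2z_3z_4}\,,\qquad
a+d=\frac{1+z_2}{z_1z_2}-\frac i{z_1z_2z_3}\,.
\]
Hence $(t_1,t_2,\om)\asymp(z_1,\,z_2,\,z_1^{1/2}z_2^2z_3^2z_4)$ and
\[
\phi=\arctan\big((1+z_2)z_3\big)-\arctan\big((1+z_2)z_1^{1/2}z_2z_3z_4\big).
\]
Each boundary point gives the same system as a point of $X_W$ with $t_4=0$, at
which $t_1,t_2,t_3$ vanish exactly when $z_1,z_2,z_3$, respectively, do.

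In \cite[\S8.2]{K09} we have $\xi^{-1}=1+z_1^{-1}$,
$\eta^{-1}=1+(z_1^6z_2^2z_3^3z_4)^{-1}$ and
\[
2z_1^4z_2z_3^2\,(a+d)=-(2+z_1z_3)+i\,z_1z_3(1+4z_1z_2),
\]
while $z_1^6z_2^2z_3^3z_4\,(a+c)$ is a polynomial in $z$ which has real part
$\ge1$ on $D$ and equals $1$ on the boundary. Hence $e^{i\phi}$ is continuous on
$D$, and $(t_1,t_2,\om)\asymp(z_1,\,z_1^5z_2^2z_3^3z_4,\,z_1^3z_2z_3^2)$.
A boundary point with $z_1z_3>0$ has $0<\phi<\pi$. It corresponds to face 2 of
$X_W$ if $z_2>0$, and to face 24 if $z_2=0$. For $z_3=0<z_1$ we have $t_2=0$ and
$f_n=-1$, which gives Laguerre polynomials. For $z_1=0$ we get Hermite
polynomials.

\section{Discussion}
\begin{enumerate}
\item
Item 2 in \cite[\S9]{K09} asks whether three Racah charts are really needed.
By Theorem \ref{main}, one chart contains the whole parameter region and all
families and arrows below it. The decisive point is that $\xi-\ep$ in
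\eqref{Rchart} is a sum of two monomials. In each chart of \cite{K09} it is one
monomial times a positive function.
\item
Item 3 in \cite[\S9]{K09} proposes to join the two Wilson manifolds along the
systems with $b=\bar a$ and $c=d$ real. In $X_W$ these systems form an interior
hypersurface, with one Wilson case on either side. A system with two non-real
conjugate pairs in general occurs twice in $X_W$, since either pair can serve as
$a,b$.
\item
Some features of \cite{K09} are unchanged. A family may occupy several faces,
the dependence on $t$ is continuous but not everywhere differentiable, and
Wilson polynomials with four real parameters are not included.
\end{enumerate}

\end{document}
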